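\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{RULE}{Reduction Rule}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\cO{\mathcal{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\sd{\mathbin{\triangle}}
\newcommand{\YES}{\textsc{Yes}}
\newcommand{\NO}{\textsc{No}}

\begin{document}
\title[Editing to bounded rank-width]{Kernels and single-exponential algorithms for editing to bounded rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \textsc{Rank-width $w$ Editing} problem asks whether at most $k$ edge insertions and deletions can turn a given $n$-vertex graph into a graph of rank-width at most $w$. We prove that it can be solved in time $2^{\cO(k)}\cdot n^{\cO(1)}$ for every fixed $w$, and that it has a kernel with $\cO(k^5)$ vertices for $w=1$. In contrast, it has no polynomial kernel for any $w\ge 1000$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The algorithm applies to every class of bounded rank-width that is definable in counting monadic second-order logic, hereditary or not. The kernel applies to every class generated from finitely many prime graphs by $1$-joins. Both also cover edge deletion and edge completion.
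\end{abstract}
\maketitle

\section{Introduction}

A parameterized problem with parameter $k$ is \emph{fixed-parameter tractable} if its instances of size $n$ can be decided in time $f(k)\cdot n^{\cO(1)}$. The algorithm is \emph{single-exponential} if $f(k)=2^{\cO(k)}$. A \emph{polynomial kernel} is a polynomial-time algorithm that replaces each instance by an equivalent one of size polynomial in $k$.

A graph modification problem asks whether $k$ operations of a given kind suffice to bring a graph into a given class. For vertex deletion to tree-width at most $w$, a single-exponential algorithm and a polynomial kernel exist for every $w$~\cite{FLMS,KLP}. Kim and Kwon~\cite{KK1} asked for the same with rank-width in place of tree-width, and took a first step by treating block graphs. For $w=1$, that is, for distance-hereditary graphs, a single-exponential algorithm~\cite{EGK} and a polynomial kernel~\cite{KK2} followed.

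This paper studies the two questions when the operations act on edges. Here results have been obtained one class at a time; see the survey~\cite{CDFG}. Polynomial kernels are known for several subclasses of distance-hereditary graphs, including cographs~\cite{GHPP}, $3$-leaf powers~\cite{BPP} and block graphs~\cite{DPRT}. We are not aware of one for distance-hereditary graphs themselves. For general $w$, fixed-parameter tractability follows from logical meta-theorems~\cite{CMR,CO}, which give no single-exponential bound.

\smallskip
\noindent
\fbox{\parbox{0.97\textwidth}{
$\cC$-\textsc{Editing}\\
\textbf{Input :} A graph $G$, an integer $k$\\
\textbf{Parameter :} $k$\\
\textbf{Question :} Is there a set $F$ of at most $k$ vertex pairs such that $G\sd F\in\cC$?}}
\smallskip

Here $G\sd F$ is obtained by reversing the adjacency of each pair in $F$. In $\cC$-\textsc{Deletion} the pairs must be edges, and in $\cC$-\textsc{Completion} they must be non-edges. Our main results are the following three theorems.

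\begin{THM}\label{thm:lower}
For every $w\ge 1000$, \textsc{Rank-width $w$ Editing} has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{THM}

\begin{THM}\label{thm:kernel}
Let $\cC$ be a hereditary class that contains all graphs on at most three vertices, is closed under $1$-joins, and has finitely many prime members. Then $\cC$-\textsc{Editing}, $\cC$-\textsc{Deletion} and $\cC$-\textsc{Completion} have kernels with $\cO(k^5)$ vertices.
\end{THM}

\begin{THM}\label{thm:fpt}
Let $\cC$ be a class of bounded rank-width that is definable in counting monadic second-order logic \textup{(CMSO)}. Then $\cC$-\textsc{Editing}, $\cC$-\textsc{Deletion} and $\cC$-\textsc{Completion} can be solved in time $2^{\cO(k)}\cdot n^{\cO(1)}$.
\end{THM}

The dependence on $k$ in Theorem~\ref{thm:fpt} is optimal under the Exponential Time Hypothesis, already for disjoint unions of cliques~\cite{KU}.

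Both kernelization theorems concern a long chain that a solution may have to cut. For rank-width $1$, the best place to cut is found by a minimum cut computation. For larger rank-width, a cheap cut can raise the width nearby, and we show that repairing this is NP-hard. The repair has to encode a hard problem in a graph that already has bounded rank-width. We store the coordinates of a set of points in the sizes of twin classes, so that editing costs measure squared distances.

Kernel lower bounds for edge modification go back to Kratsch and Wahlstr\"om~\cite{KW}. Instances were arranged in series by Hlin\v en\'y and Der\v n\'ar~\cite{HD} for the crossing number, and sizes of twin classes carry the hardness of \textsc{Cluster Editing} on cographs~\cite{LLL}. Titanic sets, and gadgets that make a set titanic, come from the work of Hlin\v en\'y and Oum~\cite{HO}. Our basic reduction rules adapt the module rules of~\cite{BPP,GHPP}. The algorithm of Theorem~\ref{thm:fpt} uses a dense analogue of protrusion decompositions~\cite{BFL,KLP}.

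Rank-width at most $w$ is CMSO-definable~\cite{CO}, and the graphs of rank-width at most $1$ are exactly those without a prime induced subgraph~\cite{Oum}. Hence we obtain the following.

\begin{COR}
Editing, deletion and completion to rank-width at most $w$ have single-exponential algorithms for every $w$, and kernels with $\cO(k^5)$ vertices for $w=1$.
\end{COR}

We do not settle the existence of polynomial kernels for editing when $2\le w<1000$, or for deletion and completion when $w\ge2$.

\section{Preliminaries}

Graphs are finite and simple. We write $[j]=\{1,\dots,j\}$ and assume $k,w\ge1$. A \emph{solution} is a set $F$ as in the problem definition, of the permitted kind. It \emph{touches} the ends of its pairs.

The \emph{cut-rank} $\rho_G(A)$ of $A\subseteq V(G)$ is the rank over $\mathrm{GF}(2)$ of the adjacency submatrix with rows $A$ and columns $V(G)\setminus A$. It is symmetric and submodular, so
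\begin{align}
\rho(A\cap B)+\rho(A\cup B)&\le\rho(A)+\rho(B),\label{eq:sub}\\
\rho(A\setminus B)+\rho(B\setminus A)&\le\rho(A)+\rho(B).\label{eq:pos}
\end{align}
A \emph{decomposition} of a partition $\cP$ of $V(G)$ is a tree whose inner nodes have degree $3$ and whose leaves are the members of $\cP$. Each edge divides $V(G)$ into two \emph{sides}, and its \emph{width} is their cut-rank. The width of the tree is the largest width of an edge. The \emph{rank-width} of $G$ is the least width of a decomposition of the partition into singletons. Deleting vertices and adding twins preserve rank-width at most $w$.

The \emph{$1$-join} of disjoint graphs $G_1,G_2$ at \emph{markers} $m_1,m_2$ is obtained by deleting the markers and adding all edges between $N(m_1)$ and $N(m_2)$. Markers may be isolated. A \emph{split} is a partition $(A,B)$ with $\abs{A},\abs{B}\ge2$ and $\rho(A)\le1$. It expresses the graph as a $1$-join of two smaller graphs. A graph on at least four vertices is \emph{prime} if it has no split. Cycles of length at least $5$ are prime.

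Let $\cC$ be as in Theorem~\ref{thm:kernel}, and let $p\ge4$ bound the order of its prime members. Then $\cC$ is closed under disjoint unions, and its members have no induced cycle longer than $p$. By splitting repeatedly~\cite{Cun}, we can test membership in $\cC$ in polynomial time. For a member with at least three vertices this gives a \emph{join tree}. Its leaves are the vertices, its inner nodes have degree between $3$ and $p$ and carry graphs of $\cC$, and the graph is obtained by $1$-joins along its inner edges. The sides of every edge have cut-rank at most $1$.

\section{Titanic sets}

A set $P\subseteq V(G)$ is \emph{titanic} if, whenever $P$ is partitioned into three possibly empty sets, one of them has cut-rank at least $\rho(P)$. Singletons are titanic. The next proposition is a variant of a theorem of Hlin\v en\'y and Oum~\cite{HO}.

\begin{PROP}\label{prop:display}
Let $G$ have rank-width at most $w$, and let $\cP$ be a partition of $V(G)$ into titanic sets. Then $\cP$ has a decomposition in which every edge not incident with a leaf has width at most $w$.
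\end{PROP}

Call $A\subseteq V(G)$ \emph{full} for $P$ if $\rho(Y)\ge\rho(P)$ whenever $A\cap P\subseteq Y\subseteq P$. Supersets of full sets are full.

\begin{LEM}\label{lem:full}
Let $P$ be titanic.
\begin{enumerate}
\item If three sets cover $P$, then one of them is full.
\item If $A$ is full, then $\rho(A\cup P)\le\rho(A)$. If the complement of $A$ is full, then $\rho(A\setminus P)\le\rho(A)$.
\end{enumerate}
\end{LEM}
\begin{proof}
If (1) fails, then $P=Y_1\cup Y_2\cup Y_3$ with all $\rho(Y_i)<\rho(P)$. Choose such sets with least total size. If two of them meet, then by \eqref{eq:pos} we can remove their intersection from one of them without increasing its cut-rank. So they are disjoint, a contradiction. Statement (2) follows from \eqref{eq:sub} and symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:display}]
Take a decomposition $T$ of the singletons of width at most $w$. For $P\in\cP$, let $A_P$ be inclusion-minimal among the sides of edges of $T$ that are full for $P$, and let $e_P$ be its edge.

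For every other edge, the side containing $e_P$ is full. Indeed, either it contains $A_P$, or the opposite side is a proper subset of $A_P$ and so is not full. The complement of $A_P$ is also full, unless $A_P$ is a single vertex of $P$. To see this, apply Lemma~\ref{lem:full}(1) if $A_P$ is the union of two smaller sides. If $A_P$ is a vertex outside $P$, then every set is full.

For each $P$, subdivide $e_P$ and attach a new leaf $P$. If $A_P$ is a single vertex of $P$, use the subdivision point nearest to that vertex. Take the subtree spanned by the new leaves and suppress nodes of degree $2$. An edge of this tree that is not incident with a leaf comes from an edge $e$ of $T$, and it places each $P$ on a side of $e$ that is full for $P$. Applying Lemma~\ref{lem:full}(2) to one set $P$ at a time shows that its width is at most that of $e$.
\end{proof}

We can force prescribed small sets to stay together. Let $\cQ$ be a partition of the vertices of a graph $\Gamma$. For each $Q\in\cQ$, add one new vertex to $Q$ to obtain $Q^+$. Then, for each nonempty $S\subseteq Q^+$, add a \emph{clamp vertex} with neighborhood $S$. Call the resulting graph $\Gamma^+$.

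\begin{LEM}\label{lem:clamp}
Suppose that $\abs{Q}\le w-1$ for all $Q\in\cQ$. Then $\Gamma^+$ has rank-width at most $w$ if and only if $\cQ$ has a decomposition of width at most $w$ in $\Gamma$.
\end{LEM}
\begin{proof}
Let $\widehat Q$ consist of $Q^+$ and its clamp vertices. A union of sets $\widehat Q$ has the same cut-rank in $\Gamma^+$ as the corresponding union in $\Gamma$. Subsets of $Q^+$, and sets of clamp vertices of $Q$, have cut-rank at most $\abs{Q^+}\le w$. This gives the backward implication.

For the forward implication, it suffices by Proposition~\ref{prop:display} to show that $\widehat Q$ is titanic, since $\rho(\widehat Q)\le\abs{Q}\le w$. View the clamp vertices as the nonzero vectors of $\mathrm{GF}(2)^{Q^+}$, and partition $\widehat Q$ into three sets. One of them, say $X$, has clamp vertices spanning a subspace of codimension at most $1$.

If they span the whole space, they have rank $\abs{Q^+\setminus X}$ against $Q^+\setminus X$. They have no neighbors outside $\widehat Q$. Hence $\rho(X)$ is at least $\abs{Q^+\setminus X}$ plus the rank of $Q\cap X$ against the complement of $\widehat Q$, and this sum is at least $\rho(\widehat Q)$.

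Otherwise the clamp vertices outside $X$ span the space, because two proper subspaces cannot cover it. Clamp vertices are pairwise non-adjacent, so
\[\rho(X)\ge(\abs{Q^+\setminus X}-1)+\abs{Q^+\cap X}=\abs{Q}\ge\rho(\widehat Q).\qedhere\]
\end{proof}

\section{A lower bound for large rank-width}

In this section we prove Theorem~\ref{thm:lower}. We use the following result of Bodlaender, Jansen and Kratsch~\cite{BJK}. Suppose that any number of instances of an NP-hard problem, agreeing in a fixed number of polynomially bounded, efficiently computable invariants, can be combined in polynomial time into one instance of a parameterized problem. Suppose that its answer is their disjunction and that its parameter is polynomial in the size of the largest of them. Then the parameterized problem has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

\subsection{Weights and distances}

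If the vertices have positive integer weights, let the \emph{cost} of a pair be the product of the weights of its ends.

\begin{LEM}\label{lem:weights}
Let $G'$ be obtained from a weighted graph $G$ by replacing each vertex by as many pairwise non-adjacent twins as its weight. Then $G'$ can be edited to rank-width at most $w$ with at most $k$ pairs if and only if $G$ can be so edited at cost at most $k$.
\end{LEM}
\begin{proof}
An editing set for $G$ can be copied to all twins. Conversely, given an editing set $F$ for $G'$, keep one uniformly random vertex of each twin class. The remaining pairs form an editing set for $G$ of expected cost at most $\abs{F}$.
\end{proof}

A \emph{grid instance} consists of an integer $\gamma$ and $m\ge2$ points of $\mathbb Z^2$, given in unary, whose unit-distance graph $H$ has no $4$-cycle. It asks whether $H$ has a dominating set of size at most $\gamma$.

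This problem is NP-hard, by the following standard argument (cf.~\cite{CCJ}). Domination is NP-hard on planar graphs of maximum degree $3$~\cite{GJ}. Draw such a graph in the grid~\cite{Val} and scale the drawing by $20$. Insert up to two small detours in each edge, each adding $2$ to its length, so that the length becomes $1$ modulo $3$. Subdividing an edge three times raises the domination number by exactly one.

\begin{LEM}\label{lem:geometry}
There is a symmetric $8\times8$ matrix $\sigma$ with entries $\pm1$ such that, given a grid instance, we can compute polynomially bounded positive integer vectors $x_1,\dots,x_m$ with the following property. For $u\ne v$, the number $x_u^{\top}\sigma x_v$ equals $32$ if $uv\in E(H)$, and is less than $-32m^2$ otherwise.
\end{LEM}
\begin{proof}
Let $\sigma_0$ be the $4\times4$ matrix with $1$ on the diagonal and $-1$ elsewhere. Let $f_0,\dots,f_3$ be the rows of a Hadamard matrix, with $f_0=\mathbf 1$. These vectors are orthogonal for $\sigma_0$, and $f_i^\top\sigma_0f_i$ is $-8$ for $i=0$ and $8$ otherwise.

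Scale the points by $2m$ and put $\theta=4m^2+2$. For a scaled point $P_u=(P_{u1},P_{u2})$, set $\beta_u=\abs{P_u}^2-\theta/2$ and
\[\xi_u=(1+\beta_u)f_0+2P_{u1}f_1+2P_{u2}f_2+(1-\beta_u)f_3.\]
Then $\xi_u^\top\sigma_0\xi_v=16(\theta-\abs{P_u-P_v}^2)$. This is $32$ for edges and at most $32-64m^2$ for non-edges. Finally take
$\sigma=\left(\begin{smallmatrix}\sigma_0&-\sigma_0\\-\sigma_0&\sigma_0\end{smallmatrix}\right)$
and $x_u=(\xi_u+c\mathbf 1,\,c\mathbf 1)$, with $c$ large enough to make all entries positive.
\end{proof}

The \emph{payload} of a grid instance has vertices $a_{u,\alpha}$ of weight $x_u(\alpha)$, for $u\in[m]$ and $\alpha\in[8]$. The vertices $a_{u,\alpha}$ and $a_{v,\beta}$ are adjacent if $u\neq v$ and $\sigma(\alpha,\beta)=1$. An edited payload \emph{realizes} a graph $J$ on $[m]$ if, for $u\ne v$, the vertices $a_{u,\alpha}$ and $a_{v,\beta}$ are adjacent exactly when $uv\in E(J)$. Let $c_0$ be the total cost of the edges of the payload, and let $k_0=c_0-32(m-\gamma)$.

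\begin{LEM}\label{lem:payload}
The grid instance is a \YES-instance if and only if some cograph can be realized at cost at most $k_0$.
\end{LEM}
\begin{proof}
Realizing $J$ costs $c_0-\sum_{uv\in E(J)}x_u^\top\sigma x_v$. If $J$ is not a subgraph of $H$, the sum is negative, so the empty graph is cheaper. Otherwise the sum is $32\abs{E(J)}$. As $H$ has no triangle or $4$-cycle, its spanning subgraphs that are cographs are its spanning star forests. The largest number of edges in such a forest is $m$ minus the domination number.
\end{proof}

\subsection{The composition}

Take $q$ grid instances with the same $m$ and the same $k_0$. We may assume $k_0\ge0$. Put
\begin{gather*}
\lambda=k_0+1,\qquad k=24m\lambda^2+k_0,\\
b=w-33,\qquad e=\lfloor b/2\rfloor,\qquad s=e-100,\qquad \mu=\lfloor w/4\rfloor+1.
\end{gather*}
Since $w\ge1000$, we have $3s>w$ and $s>33$.

We construct a weighted graph $\Gamma$ with a partition $\cQ$ into \emph{parts}. A vertex is \emph{heavy} if its weight is $k+1$, so that no pair containing it can be edited. A \emph{link} of size $j$ between two parts consists of $j$ new heavy vertices in each part, joined by a perfect matching.

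For each $i\in[q]$ there is a \emph{unit}, made of \emph{items} $0,\dots,m$. We omit the index $i$ from the notation.
\begin{itemize}
\item Item $u$ consists of two parts $Q_u,Q'_u$ joined by a link of size $s$.
\item The part $Q_u$ contains heavy \emph{label vertices} numbered $1,\dots,e$, and $Q'_u$ contains heavy label vertices numbered $e+1,\dots,b$. The label vertices of the unit that have the same number form a clique.
\item For $u\ge1$, the part $Q_u$ also contains $40$ \emph{special} vertices. These are the vertices $a_{u,1},\dots,a_{u,8}$ of the $i$th payload, heavy vertices $y_{u,1},\dots,y_{u,8}$, and vertices $t_{u,1},\dots,t_{u,24}$ of weight $\lambda$. All payload edges are present.
\item The part $R_i:=Q_0$ contains heavy vertices $z,g_1,\dots,g_{24}$. The part $R_{i-1}$ contains vertices $h_1,\dots,h_{24}$ of weight $\lambda$, and is joined to $R_i$ by a link of size $9$.
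\item The vertex $z$ is adjacent to the whole payload. Both $g_j$ and $h_j$ are adjacent to $y_{u,\lceil j/3\rceil}$ and $t_{u,j}$, for all $u\in[m]$.
\end{itemize}
There are four more parts $A,B,C,D$, where $R_0=A$. The \emph{frame links} are $AB,BC,CD,DA$, each of size $\mu$, and $BD$, of size $w-17-2\mu$. Finally, a link of size $18$ joins $R_q$ to $C$.

Every part has at most $w-1$ vertices. Indeed, parts in units have at most $b-33$ vertices, $A$ and $C$ have at most $2\mu+33$, and $B$ and $D$ have $w-17$.

\begin{LEM}\label{lem:forward}
If some grid instance is a \YES-instance, then $\Gamma$ can be edited at cost at most $k$ so that $\cQ$ has a decomposition of width at most $w$.
\end{LEM}
\begin{proof}
Let it be the $i$th instance. In unit $i$, delete all edges $h_jt_{u,j}$ and realize a cograph $J$ at cost at most $k_0$. The total cost is at most $k$.

In every unit, make the two parts of each item $u\ge1$ siblings. Combine these items by a rooted binary tree. In unit $i$ use a binary cotree of $J$, and in other units use any tree. Consider a set $W$ of items below a node. Its label vertices contribute at most $b$ to its cut-rank.

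In unit $i$, the columns on the special vertices of $W$ are spanned by the $24$ columns $g_j$, the $8$ distinct columns $h_j$, and $z$. This is because $W$ is a module of $J$. In another unit they are spanned by the columns $g_j$ and the indicators of the $8$ sets $\{a_{u,\alpha}:u\in W\}$. In both cases the cut-rank is at most $b+33=w$. Next add $Q'_0$, which gives cut-rank at most $e+s+33\le w$, and then add $Q_0$.

A union of consecutive units has cut-rank at most $66$. Combine units $1,\dots,i-1$ in order, then add $A$, and then $B$. Combine units $i,\dots,q$ in order, then add $C$, and then $D$. Join the two trees by an edge. The edges between $R_{i-1}$ and unit $i$ now have rank $9+8=17$. So the cut-rank is $2\mu+17$ after adding $A$ or $C$, and it is $w$ at the last edge.
\end{proof}

\begin{LEM}\label{lem:backward}
If $\Gamma$ can be edited at cost at most $k$ so that $\cQ$ has a decomposition $T$ of width at most $w$, then some grid instance is a \YES-instance.
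\end{LEM}
\begin{proof}
Different links and different label cliques occupy separate diagonal blocks of the adjacency matrix and are not edited. Their contributions to a cut-rank therefore add to that of the remaining vertices.

\emph{A unit is selected.} Some edge of $T$ has two of $A,B,C,D$ on each side. The division $AC\mid BD$ has rank at least $4\mu>w$. So this edge separates $A$ from $C$, the frame links contribute $w-17$, and everything else contributes at most $17$. Hence no unit is divided, and $R_q$ is on the side of $C$. Thus, for some $i$, the edge separates $R_{i-1}$ from unit $i$. We work in this unit from now on.

The link between $R_{i-1}$ and $R_i$ contributes $9$, so the rows $h_1,\dots,h_{24}$ have rank at most $8$ against the unit. The heavy columns $y_{u,\alpha}$ already span the $8$-dimensional space of vectors that are constant on consecutive triples. Each column $t_{u,j}$ is originally a unit vector and must be edited into this space. That needs at least one change, and one change suffices only to make the column zero. These edits cost at least $24m\lambda^2$, which leaves at most $k_0<\lambda$. Consequently all edges $h_jt_{u,j}$ are deleted, and no other edited pair contains a vertex $h_j$ or $t_{u,j}$. The payload is edited at cost at most $k_0$.

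\emph{Items stay together.} Suppose an edge of $T$ divides an item, and each side contains another part of the unit. If no other item is divided, then each side contains a whole item, and the width is at least $s+b>w$. If a second item is divided, take a third. The third is either divided too, or it shares at least $e$ labels with a part on the opposite side. In both cases the width is at least $3s>w$.

It follows that the two parts of each item are siblings in the restriction of $T$ to the unit. Contract these pairs and root the tree at item $0$. We obtain a rooted binary tree on $[m]$. For each set $W$ of items below a node, some edge of $T$ separates $W$ from all other items of the unit.

\emph{A cograph is realized.} Fix such a set $W$ and its edge. Suppose $R_{i-1}$ is on the side of $W$. Then the labels contribute $b$, the columns $z,g_1,\dots,g_{24}$ contribute $25$, and the link to $R_i$ contributes $9$. The total is $w+1$, so in fact $R_{i-1}$ is on the other side.

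On the special vertices of $W$, the columns $z$, $g_j$ and $h_j$ now span a space of dimension $33$. As $b+33=w$, every other column lies in this space. Its only vectors supported on payload vertices are $0$ and the column $z$. Hence every payload vertex outside $W$ is adjacent to all or none of the payload vertices in $W$.

Taking singletons for $W$ shows that the payload realizes a graph $J$. Every set $W$ is a module of $J$, so $J$ is a cograph. Now apply Lemma~\ref{lem:payload}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Form $\Gamma^+$, make all new vertices heavy, and replace weights by twins. For fixed $w$ this takes polynomial time. An editing set $F$ of cost at most $k$ lies within $V(\Gamma)$, so $\Gamma^+\sd F=(\Gamma\sd F)^+$. By Lemmas~\ref{lem:clamp}, \ref{lem:weights}, \ref{lem:forward} and~\ref{lem:backward}, the resulting instance is a \YES-instance exactly when one of the grid instances is. Its parameter $k$ is polynomial in the size of one grid instance.
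\end{proof}

\section{Reduction rules for classes closed under $1$-joins}

In this section and the next, $\cC$ is as in Theorem~\ref{thm:kernel}, and $p\ge4$ bounds the order of its prime members. The arguments apply to editing, deletion and completion alike. Every rule keeps $k$ and decreases the number of vertices.

\subsection{Basic reduction rules}

\begin{RULE}[Component rule]\label{rule:comp}
Delete a component of $G$ that belongs to $\cC$.
\end{RULE}

\begin{RULE}[Split rule]\label{rule:split}
Let $\rho(A)=1$ and $\abs{A}>k+1$, and put $B=V(G)\setminus A$. Suppose that $G[A\cup\{b\}]\in\cC$ for some $b\in N(A)$, and let $A'=N(b)\cap A$. Replace $A$ by $\min(\abs{A'},k+1)$ pairwise non-adjacent vertices with neighborhood $N(A)$.
\end{RULE}

\begin{LEM}
Rules~\ref{rule:comp} and~\ref{rule:split} are safe and can be applied in polynomial time.
\end{LEM}
\begin{proof}
Safety of the first rule is immediate. For the second, fix $a\in A'$. We claim that $G$ has a solution exactly when $G[B\cup\{a\}]$ can be modified into $\cC$ using $k_1$ pairs inside $B$ and $k_2$ pairs at $a$, where $k_1+\abs{A'}k_2\le k$.

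Given a solution, keep $B$ and the vertex of $A'$ with the fewest edited pairs to $B$. Conversely, copy the pairs at $a$ to all of $A'$. The result is a $1$-join with $G[A\cup\{b\}]$. This proves the claim. The condition is unchanged when $\abs{A'}$ is capped at $k+1$, so the rule is safe.

To find $A$, first apply Rule~\ref{rule:comp} and compute the canonical split decomposition of each component~\cite{Cun}. Every split is given by an edge of this tree, or by a union of branches at a clique or star node. The condition $G[A\cup\{b\}]\in\cC$ says that all prime nodes on the side of $A$ belong to $\cC$. So it suffices to try each side of an edge and, at each clique or star node, the union of all branches with this property.
\end{proof}

\subsection{Strips}

A \emph{strip} is a graph $P$ with two markers $\ell$ and $r$. Its other vertices form its \emph{interior} $P^\circ$. It is \emph{open} if $\ell r$ is an edge and \emph{closed} otherwise. The \emph{product} $PQ$ is the $1$-join at the marker $r$ of $P$ and the marker $\ell$ of $Q$. This operation is associative, and a product is open exactly when all its factors are.

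A \emph{context} is a graph $K$ with disjoint vertex sets $X_\ell,X_r$. The graph $K[P]$ consists of $K$ and $P-\{\ell,r\}$, together with all edges from $X_\ell$ to $N(\ell)\cap P^\circ$ and from $X_r$ to $N(r)\cap P^\circ$. If $G=K[P]$, we say that $G$ \emph{contains} $P$. It then contains every factor of $P$. In the rules below, all factors belong to $\cC$.

The \emph{type} of $v\in P^\circ$ is the vector $(\ell_v,r_v)\in\mathrm{GF}(2)^2$ recording its adjacency to the markers. A strip is \emph{rich} if it has two vertices of distinct nonzero types. In a product of open strips, types are preserved, and $u$ is adjacent to a vertex $v$ of a later factor exactly when $r_u\ell_v=1$.

\begin{LEM}\label{lem:open}
Let $W$ be a product of $13p$ rich open strips. If $K[W]\in\cC$, then $K[Q]\in\cC$ for every open strip $Q\in\cC$.
\end{LEM}
\begin{proof}
Choose in each factor a \emph{couple} of vertices with distinct nonzero types. A join tree of $K[W]$ has an edge whose sides $L$ and $R$ each contain at least $26$ chosen vertices.

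At most $24$ couples are divided by $(L,R)$. Otherwise five of them have the same type in $L$ and the same type in $R$. Since these two types are linearly independent, the adjacency between the $L$-vertex of one couple and the $R$-vertex of another changes with the order of the two couples. The $L$-vertices of the first, third and fifth couples then have three distinct rows against the $R$-vertices of the second and fourth. This contradicts $\rho(L)\le1$.

So each side contains a whole couple. Name the sides so that the couple in $L$ comes first. Choose $a$ in the first couple with $r_a=1$, and $b$ in the second with $\ell_b=1$. On the first couple, the column of $b$ and the column of any vertex of $X_\ell$ are independent. Hence $X_\ell\subseteq L$, and symmetrically $X_r\subseteq R$.

As $ab$ is an edge and $\rho(L)=1$, the edges of $K$ between $L$ and $R$ are exactly the pairs in $X_\ell\times X_r$. Thus $K[Q]$ is obtained from $Q$ by $1$-joins with the subgraphs of $K[W]$ induced by $(L\cap V(K))\cup\{b\}$ and $(R\cap V(K))\cup\{a\}$.
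\end{proof}

\begin{RULE}[Open strip rule]\label{rule:open}
If $G$ contains a product of $13p(2k+1)+1$ rich open strips, delete the interior of the last factor.
\end{RULE}

\begin{LEM}
Rule~\ref{rule:open} is safe.
\end{LEM}
\begin{proof}
Let $G=K[P]$, where $P$ is the product. One direction holds because $\cC$ is hereditary. Let $F$ be a solution of the smaller graph. It leaves the interior of some product $W$ of $13p$ consecutive factors untouched. Let $F_0$ consist of the pairs of $F$ inside $K$. By heredity, $(K\sd F_0)[W]\in\cC$. By Lemma~\ref{lem:open}, $G\sd F_0=(K\sd F_0)[P]\in\cC$.
\end{proof}

A strip is \emph{linked} if it has an $\ell$--$r$ path. A \emph{cut} of $P$ is a set of edges within $P^\circ$ that meets all such paths. Let $\kappa(P)$ be the least size of a cut, or $k+1$ if there is no cut of size at most $k$. A cut of a closed factor is a cut of the product. Let $Z_j$ be the closed strip whose interior is a star with $2j$ leaves, with $j$ leaves adjacent to $\ell$ and the others to $r$. It is distance-hereditary, so it belongs to $\cC$. For $1\le j\le k+1$ we have $\kappa(Z_j)=j$.

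\begin{RULE}[Closed strip rule]\label{rule:closed}
Suppose that $G$ contains a linked strip $AZB$, where $A$ and $B$ are products of $(2k+1)p$ closed strips each. Suppose also that $Z$ is closed, $\abs{Z^\circ}>2k+3$, and $\kappa(Z)=\kappa(AZB)=j$. Replace $Z$ by $Z_j$.
\end{RULE}

\begin{LEM}\label{lem:closed}
Let $A,B$ be as in Rule~\ref{rule:closed}. Let $Z,Z'\in\cC$ be closed strips such that $AZB$ is linked and $\kappa(Z')\le\kappa(AZB)$. If $G=K[AZB]$ has a solution, then so does $G'=K[AZ'B]$.
\end{LEM}
\begin{proof}
Let $F$ be a solution. Write $A=A_1W_1A_2$ and $B=B_1W_2B_2$, where each $W_i$ is a product of $p$ closed strips whose interior is untouched by $F$. Put $M=A_2ZB_1$ and $M'=A_2Z'B_1$. Let $F_0$ consist of the pairs of $F$ that avoid $M^\circ$, and let $H=(G-M^\circ)\sd F_0\in\cC$.

Add to $H$ a vertex $m_1$ with neighborhood $N_{W_1}(r)$ and a vertex $m_2$ with neighborhood $N_{W_2}(\ell)$. The resulting graph $H^+$ belongs to $\cC$. Indeed, in $H$ the set $W_1^\circ$ has outside neighbors only through its marker $\ell$. So $H+m_1$ is a $1$-join of $W_1$ with an induced subgraph of $H$. The same argument then applies to $m_2$.

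If $m_1$ and $m_2$ lie in different components of $H^+$, then $G'\sd F_0$ is obtained from $M'$ by two $1$-joins with induced subgraphs of $H^+$. In this case $F_0$ is a solution.

Suppose they lie in the same component. We claim that $F$ contains a cut of $M$. Let $X_\ell,X_r$ be the two sets of the context of $W_1$ in $G$. The $m_1$--$m_2$ path shows that $X_\ell$ is connected to $W_2^\circ$ in $H-W_1^\circ$, and that the connection reaches $N_{W_2}(\ell)$. If $F$ contains no cut of $M$, then $X_r$ is connected through $M^\circ$ to every vertex of $N_{W_2}(\ell)$.

So $(G\sd F)-W_1^\circ$ has an $X_\ell$--$X_r$ path. A shortest such path, together with the interior of a shortest $\ell$--$r$ path in $W_1$, is an induced cycle of length at least $p+2$. This is impossible in $\cC$, and the claim follows.

Therefore deletions are permitted, and $\kappa(Z')\le\kappa(AZB)\le\abs{F\setminus F_0}\le k$. Take a minimum cut of $Z'$. It contains the set $C$ of all edges between the two classes of a partition $(L,R)$ of $V(M')$ with $\ell\in L$ and $r\in R$. Now $G'\sd(F_0\cup C)$ is obtained from $H^+$ by $1$-joins with $M'[L]$ at $m_1$ and with $M'[R]$ at $m_2$. Hence $F_0\cup C$ is a solution.
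\end{proof}

\begin{LEM}
Rule~\ref{rule:closed} is safe.
\end{LEM}
\begin{proof}
By Lemma~\ref{lem:closed}, applied in both directions, it suffices to show that $\kappa(AZ_jB)\ge j$. Delete fewer than $j$ interior edges. Since $\kappa(AZB)=j$, the marker $\ell$ still reaches some $y\in N_A(r)$ within $A$, and $r$ still reaches some $y'\in N_B(\ell)$ within $B$. There are $j$ edge-disjoint $y$--$y'$ paths through $Z_j^\circ$, and one of them survives.
\end{proof}

\section{Finding a reducible strip}

Assume that Rules~\ref{rule:comp} and~\ref{rule:split} do not apply to $G$, and let $P\in\cC$ be a strip contained in $G$. For $A\subseteq P^\circ$ we have $\rho_G(A)\le\rho_P(A)$. Moreover, $A$ together with any one neighbor induces a graph in $\cC$. Hence
\begin{equation}\label{eq:small}
A\subseteq P^\circ\text{ and }\rho_G(A)\le1\quad\Longrightarrow\quad\abs{A}\le k+1.
\end{equation}
In particular, if $\abs{P^\circ}>2k+2$, then $P$ is linked and rich, and both sets of its context are nonempty.

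The nodes on the $\ell$--$r$ path of a join tree of $P$ express $P$ as a product of strips in $\cC$, which we call \emph{letters}. By \eqref{eq:small}, each letter has at most $(p-2)(k+1)$ interior vertices. A \emph{run} is a maximal product of consecutive open letters. Define
\begin{align*}
f_1&=(13p(2k+1)+1)(p-1)(k+1),\\
m_0&=2(k+1)(2k+1)p+2k+4,\\
f_2&=(2m_0+1)f_1.
\end{align*}
Thus $f_1=\cO(k^2)$ and $f_2=\cO(k^4)$.

\begin{LEM}\label{lem:large}
Suppose we are given a strip $P\in\cC$ contained in $G$, such that either $P$ is open and $\abs{P^\circ}>f_1$, or $\abs{P^\circ}>f_2$. Then we can apply Rule~\ref{rule:open} or~\ref{rule:closed} in polynomial time.
\end{LEM}
\begin{proof}
Compute the letters. Suppose a run has more than $f_1$ interior vertices. Group its letters from left to right, ending a group as soon as it has more than $k+1$ vertices. Each group has at most $(p-1)(k+1)$ vertices and is rich by \eqref{eq:small}. There are enough groups for Rule~\ref{rule:open}.

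Otherwise there are more than $m_0$ closed letters, so $P$ is a linked product of at least $m_0$ closed strips. For $0\le i\le k+1$, let $P_i$ be obtained by dropping $i(2k+1)p$ factors from each end. The numbers $\kappa(P_i)$ are nondecreasing and lie in $[k+1]$, so two consecutive ones are equal. Each $P_i$ has at least $2k+4$ factors, all with nonempty interiors. Hence Rule~\ref{rule:closed} applies.
\end{proof}

To find such a strip, we try all vertices $x,x'$ and all sets $U\subseteq V(G)\setminus\{x,x'\}$ of size at most $4$. Start with $S=U$. As long as some $y\notin S$ has
\[N(y)\cap S\notin\{\emptyset,\ N(x)\cap S,\ N(x')\cap S\},\]
add $y$ to $S$. At the end, $G$ contains an open and a closed strip with interior $S$, whose markers have the same neighbors in $S$ as $x$ and $x'$. We call these strips \emph{candidates}.

Suppose $G=K[P]$, $U\subseteq P^\circ$, $x\in X_\ell$ and $x'\in X_r$. Then $S$ stays within $P^\circ$, and one of the two candidates is an induced subgraph of $P$.

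\begin{LEM}\label{lem:candidate}
If $G$ contains a strip $P\in\cC$ with $\abs{P^\circ}>f_2+9f_1$, then some candidate satisfies the hypothesis of Lemma~\ref{lem:large}.
\end{LEM}
\begin{proof}
Suppose first that a run $Q$ has more than $3f_1$ interior vertices. Divide it into rich groups of at most $f_1$ vertices each. Let $U$ contain two vertices of distinct nonzero types from the first group, and two from the last. Take $x,x'$ from the context of $Q$.

Let $y$ belong to a middle group. Its adjacency to the first two vertices of $U$ is $\ell_y$ times that of $x'$. Its adjacency to the last two is $r_y$ times that of $x$. On each of these pairs, the adjacency vectors of $x$ and $x'$ are independent. So $y$ is added to $S$ if its type is nonzero.

If $y$ is never added, then it has type zero and no neighbor in $S$. The vertices of the middle groups that are never added therefore form components of $G$, and there are none by Rule~\ref{rule:comp}. We obtain an open candidate in $\cC$ with more than $f_1$ interior vertices.

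Now suppose that every run has at most $3f_1$ interior vertices. Let $Q$ be the product of the letters strictly between the first and last closed letters. Then $\abs{Q^\circ}>f_2+f_1$, and $Q$ is a product of two closed strips.

By \eqref{eq:small}, the components of $G[Q^\circ]$ that are not adjacent to both markers of $Q$ have at most $2k+2$ vertices in total. Every other component uses an edge of the complete bipartite graph between the two closed factors. So there is exactly one other component, and it has more than $f_2$ vertices.

Let $U$ be a single vertex of this component, and take $x,x'$ from the context of $P$. Neither $x$ nor $x'$ has a neighbor in $Q^\circ$. Hence $S$ contains the whole component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Apply Rules~\ref{rule:comp} and~\ref{rule:split} exhaustively. Test all candidates, apply Lemma~\ref{lem:large} if possible, and repeat. This takes polynomial time.

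Suppose the final graph $G$ is nonempty and has a solution $F$. Then $F\neq\emptyset$ by Rule~\ref{rule:comp}. In a join tree of $G\sd F$, consider the subtree spanned by the at most $2k$ touched vertices. It has at most $2k$ branch nodes, and these divide it into at most $4k$ paths.

Each set hanging from a branch node is untouched, so it has at most $k+1$ vertices by Rules~\ref{rule:comp} and~\ref{rule:split}. The inner nodes of each path define a strip in $\cC$ with untouched interior. This strip is contained in $G$, and has at most $f_2+9f_1$ interior vertices by Lemma~\ref{lem:candidate}. Thus
\[\abs{V(G)}\le 2k+2kp(k+1)+4k(f_2+9f_1)=\cO(k^5).\]
If $G$ exceeds this bound, we output a fixed \NO-instance.
\end{proof}

\section{A fixed parameter tractable algorithm}

In this section we prove Theorem~\ref{thm:fpt}. Let $\cC$ be defined by a CMSO sentence $\varphi$, and let its members have rank-width at most $w$. All hidden constants depend on $\varphi$ and $w$. Put $c=3^{2w}$ and $R=4cw$.

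A \emph{hierarchy} on $P\subseteq V(G)$ is a rooted binary tree with leaf set $P$ in which the leaf set of every rooted subtree has cut-rank at most $R$ in $G$. These leaf sets are its \emph{clusters}.

\begin{LEM}\label{lem:partition}
In polynomial time we can either conclude that $(G,k)$ is a \NO-instance, or partition $V(G)$ into $\cO(k)$ sets, each with a hierarchy.
\end{LEM}
\begin{proof}
We maintain a partition into titanic sets of cut-rank at most $2w$, each with a hierarchy. Start with the singletons.

Search exhaustively for between $c+1$ and $2c$ parts whose union has cut-rank at most $2w$. If they exist, take their union and divide it as follows. Whenever a piece can be partitioned into three unions of old parts, all of smaller cut-rank than the piece, do so. This leaves at most $3^{2w}=c$ pieces, so the number of parts decreases.

The pieces are titanic. Suppose one had a partition $Y_1,Y_2,Y_3$ into sets of smaller cut-rank. By Lemma~\ref{lem:full}, we could move each old part into a set $Y_i$ that is full for it, without increasing any of the three cut-ranks. The piece would then have been divided. Each piece is a union of at most $2c$ old parts, so combining their hierarchies in any order gives a hierarchy.

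Suppose the search fails and $F$ is a solution. At most $2k$ parts contain touched vertices. From each such part, keep only one vertex for each of its at most $4^w$ neighborhoods outside the part in $G$. Let $G^*$ be the resulting induced subgraph of $G\sd F$, with two isolated vertices added. Call the kept and the added vertices \emph{exceptional}. There are $\cO(k)$ of them.

Every subset of the union of the untouched parts has the same cut-rank in $G^*$ as in $G$. So the untouched parts and the exceptional singletons form a titanic partition of $G^*$. Take the decomposition given by Proposition~\ref{prop:display}. The subtree spanned by its exceptional leaves consists of $\cO(k)$ paths between leaves and branch nodes. Every untouched part lies in a subtree hanging from one of these paths.

If a hanging subtree has more than $c$ parts, then a minimal rooted subtree of it with more than $c$ parts has at most $2c$. Their union has cut-rank at most $w$. Otherwise, if a path carries more than $c$ parts, then an initial portion carries between $c+1$ and $2c$. Their union is a difference of two sides, so it has cut-rank at most $2w$. Both cases contradict the failure of the search. Hence a \YES-instance has $\cO(k)$ parts, and we reject if there are more.
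\end{proof}

We use graphs whose vertices have labels from a fixed finite set. A \emph{composition} takes the disjoint union of two labeled graphs, adds all edges between prescribed pairs of label classes, and then applies a map to the labels of each graph. Labeling each side of a decomposition by outside neighborhoods shows that every graph of rank-width at most $w$ is built from single vertices by compositions with $2^w$ labels.

The \emph{theory} of a labeled graph is the set of CMSO sentences it satisfies, restricted to the moduli in $\varphi$ and to a sufficiently large fixed quantifier rank. There are finitely many theories. The theory of a composition depends only on the operation and on the theories of the two graphs~\cite{CE,CMR}.

\begin{LEM}\label{lem:exact}
Given a graph $H$ on $N$ vertices and a set of permitted pairs, we can find in time $2^{\cO(N)}$ the least size of a set $F$ of permitted pairs with $H\sd F\in\cC$.
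\end{LEM}
\begin{proof}
Consider a set $A\subseteq V(H)$, a labeling of $A$ with $2^w$ labels, and a theory. We compute the fewest permitted edits within $A$ that produce a labeled graph with that labeling and theory, built from single vertices by compositions.

For $\abs{A}>1$, try all partitions of $A$ into two nonempty labeled sets, their two theories, and the last composition. These data determine the edits between the two sets. There are $2^{\cO(N)}$ choices in total. At the end, minimize over the theories that contain $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Apply Lemma~\ref{lem:partition}. Label the vertices of each cluster by their neighborhoods outside it, using at most $2^R$ labels. Each cluster is then a composition of its two children. Adjacency between different parts depends only on their labels.

For clusters $B\subseteq A$, call $A\setminus B$ a \emph{segment}. Give each of its vertices a pair of labels: its label in $A$, and the set of labels of $B$ to which it is adjacent. The \emph{description} of the segment consists of the theory of this labeled graph and the map from the labels of $B$ to those of $A$. There are finitely many descriptions.

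Let $M$ be a set of marked vertices in a cluster $A$. If $M$ is empty, its \emph{sketch} is the theory of $A$. Otherwise, the sketch is the rooted binary tree formed by the marked leaves and the clusters whose two children both meet $M$. At each inner node we record its composition. At each node $B$ we also record the description of the segment between $B$ and the largest cluster within $A$ that has the same marked vertices as $B$. There are $2^{\cO(j+1)}$ sketches with $j$ marked vertices.

The sketch in a cluster is determined by its composition and the sketches in its children. If both children have marked vertices, a new root is added. If only one does, its top segment is extended by a composition with the other child. So in time $2^{\cO(k)}\cdot n^{\cO(1)}$ we can compute, from the leaves upward, all sketches that occur with at most $2k$ marked vertices.

Choose an occurring sketch for every part, with at most $2k$ marked vertices in total. Since there are $\cO(k)$ parts, there are $2^{\cO(k)}$ choices. Replace each recorded segment, and each part without marked vertices, by a fixed smallest labeled graph with the same theory. The sketches and the adjacencies between the parts determine the resulting graph $H$, which has $\cO(k)$ vertices.

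Let $M\subseteq V(G)$ have the chosen sketches, and identify it with the marked vertices of $H$. Then $G[M]=H[M]$. Each replaced set is disjoint from $M$, and its adjacency to the rest of the graph depends only on its labels. Replacing these sets one at a time shows that, for every set $F$ of pairs within $M$,
\[G\sd F\in\cC\quad\Longleftrightarrow\quad H\sd F\in\cC.\]
Apply Lemma~\ref{lem:exact} to $H$, permitting only pairs of marked vertices of the appropriate kind. A solution touches at most $2k$ vertices, so $(G,k)$ is a \YES-instance exactly when some choice gives a value at most $k$. The total running time is $2^{\cO(k)}\cdot n^{\cO(1)}$.
\end{proof}

\end{document}
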